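\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rev}{\mathsf{r}}
\newcommand{\Gs}{\Gamma_{\mathrm{susy}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\sdet}{sdet}

\begin{document}

\title[$N=2$ mechanics and $\rL$-theory: a short proof]{Perturbative $N=2$ mechanics and $\rL$-theory with complex coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

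\begin{abstract}
We give short proofs of Berwick-Evans's theorems that the periodic-antiperiodic vacua of $1|2$-dimensional mechanics model $\rL$-theory over $\C$ together with its MSO-orientation. The main step is a change of variables that turns a nearly constant super loop in $X$ into a super point in $\R_{>0}\times X$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we revisit the relation between $1|2$-dimensional Euclidean field theories and $\rL$-theory that Berwick-Evans~\cite{BE} found within the Stolz--Teichner program~\cite{ST}. He showed that supersymmetric sections over a stack of vacua represent 4-periodic de~Rham classes, and that a regularized determinant over this stack represents the $\rL$-class. We prove both results directly from the definitions.

The simplification comes from treating the circumference of a super circle as one more coordinate on the target. A nearly constant loop in $X$ then becomes a map $\R^{0|1}\to\R_{>0}\times X$, and isometries act only by translating $\R^{0|1}$ and multiplying it by powers of $i$. Sections are therefore closed forms on $\R_{>0}\times X$, and the first theorem reduces to homotopy invariance of de~Rham cohomology.

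\subsection{Statement of results}

For a manifold $X$, we write $\Phi_0(X)\subset\Phi_\epsilon(X)$ for the stacks denoted $\Phi^{1|2}_{0,\mathrm{PA}}(X)\subset\Phi^{1|2}_{\epsilon,\mathrm{PA}}(X)$ in~\cite{BE}. They carry a line bundle $\cL$, and the \emph{supersymmetric} sections of $\cL^k$ over $\Phi_0(X)$ are the restrictions of sections over $\Phi_\epsilon(X)$. All definitions are recalled below.

\begin{thm}[{\cite[Theorem 1.1]{BE}}]\label{thm1}
There is an isomorphism, natural in $X$,
$$
c\colon \Gs(\Phi_0(X);\cL^\bullet)/\mathrm{concordance}\xrightarrow{\ \sim\ }\bigoplus_{j\in\Z}\mathrm{H}^{\bullet+4j}_{\mathrm{dR}}(X),
$$
that takes tensor products of sections to cup products.
\end{thm}

A Riemannian metric on $X$ determines a family $\Delta$ of kinetic operators over $\Phi_0(X)$. Let $\Delta^0$ be the same family with the curvature terms deleted. The \emph{normalized $\zeta$-super determinant} is
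$$
Z_X:=\sdet_\zeta(\Delta)/\sdet_\zeta(\Delta^0).
$$
This is the function computed in~\cite{BE}, where the curvature-free factors are assigned values that cancel. Remark~\ref{rmk:flat} computes the unnormalized determinant as well, and shows that the first assertion below requires the normalization.

\begin{thm}[{\cite[Theorem 1.2]{BE}}]\label{thm2}
The function $Z_X$ on $\Phi_0(X)$ is supersymmetric, and $c(Z_X)$ is the $\rL$-class of $X$. For $X$ closed and oriented of dimension $n$, integration against $Z_X$ times the canonical volume form is a map
$$
\pi_!\colon\Gs(\Phi_0(X);\cL^k)\to\Gs(\Phi_0(\mathrm{pt});\cL^{k-n})
$$
that $c$ identifies with the wrong-way map of the $\mathrm{MSO}$-orientation of $\rL\otimes\C$. The total volume $\pi_!(1)$ is the $\rL$-genus of $X$.
\end{thm}

The proof of Theorem~\ref{thm1} in~\cite{BE} builds a groupoid presentation, imports from~\cite{BEWitten} the generator of the resulting $\R^{1|1}$-action, and solves a differential equation. The closest later work is~\cite[\S1.2]{BEChern}, which computes the invariant functions in dimension $1|1$. They are pairs $(Z,Z_\ell)$ of families of forms with $dZ=0$ and $\partial_\ell Z=dZ_\ell$. Such a pair amounts to a closed form on $\R_{>0}\times X$, so Proposition~\ref{prop:forms} is the periodic-antiperiodic analog of that result. Our contribution is Lemma~\ref{lem:key}, which reduces the calculation to the $0|1$-dimensional one of Hohnhold, Kreck, Stolz and Teichner~\cite{HKST}. We repeat their short argument. For $1|1$-dimensional circles of length one, Stoffel~\cite{Stoffel} has a similar reduction to the isometries of $\R^{0|1}$.

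The product over Fourier modes behind Theorem~\ref{thm2} goes back to Alvarez-Gaum\'e~\cite{AG} and to Atiyah's account of Witten's ideas~\cite{Atiyah}. In~\cite{BE} it is treated by a multiplicativity theorem for $\zeta$- and Fredholm determinants, followed by an expansion in $\zeta$-values and Pontryagin characters. Related determinants are computed with Hurwitz $\zeta$-functions in~\cite{HL}. We instead use the standard device of subtracting a reference $\zeta$-function (see, e.g.,~\cite{Muller}). The difference is a series that already converges near $s=0$, and differentiating it gives Euler's products for sine and cosine.

\subsection{Notation and conventions}

Functions, forms and cohomology have complex coefficients. We describe supermanifolds by their $S$-points~\cite{DM}. Two supersymmetric sections for $X$ are \emph{concordant} if they are the restrictions at $0$ and $1$ of a supersymmetric section for $X\times\R$. Square roots are those with positive reduced part.

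We use two classical facts about the $\rL$-class $\rL(X)$, the multiplicative class with series $x/\tanh x$. First, let $F$ be the Levi-Civita curvature. By Chern--Weil theory~\cite[\S19 and Appendix~C]{MS}, the form
\begin{equation}\label{eq:CW}
\Det^{1/2}\left(\frac{F/2\pi}{\tan(F/2\pi)}\right)
\end{equation}
is closed, lies in degrees divisible by $4$, and represents $\rL(X)$. Second, identify $\rL\otimes\C$ with 4-periodic cohomology, using the signature on coefficients. The $\rL$-theory fundamental class of a closed oriented manifold is then $\rL(X)\cap[X]$; see~\cite[\S16]{Ranicki}. In other words, the wrong-way map of the MSO-orientation is
\begin{equation}\label{eq:MSO}
\alpha\mapsto\int_X\alpha\smile\rL(X).
\end{equation}

\section{Background: $1|2$-Euclidean circles}

The super translation group is $\R^{1|2}$ with the product
$$
(t,\theta_1,\theta_2)\cdot(t',\theta_1',\theta_2')=(t+t'+i\theta_1\theta_1'+i\theta_2\theta_2',\ \theta_1+\theta_1',\ \theta_2+\theta_2').
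$$
The time reversals $\rev_\pm(t,\theta_1,\theta_2)=(-t,\pm i\theta_1,i\theta_2)$ generate a finite abelian group $T$ of automorphisms. An \emph{isometry} over $S$ is an isomorphism given locally by the left action of an $S$-point of $\R^{1|2}\rtimes T$.

Let $R=(r,\rho)\in\R^{1|1}_{>0}(S)$. The \emph{periodic-antiperiodic circle} $C_R$ is the quotient of $S\times\R^{1|2}$ by the $\Z$-action generated by the isometry\footnote{The $\Z$-action is described in~\cite{BE} both as a left and as a right action. We take the left action, as in~\cite{BEChern}. It is the one by isometries, and it gives the conjugation action on $R$ used in~\cite{BE}.}
$$
\gamma_R(t,\theta_1,\theta_2)=(r,\rho,0)\cdot\rev_+\rev_-(t,\theta_1,\theta_2)=(t+r+i\rho\theta_1,\ \theta_1+\rho,\ -\theta_2).
$$

Locally on $S$, an isometry $C_R\to C_{R'}$ lifts to the universal covers. Since their fibers are connected, the lift is the action of a single $g\in(\R^{1|2}\rtimes T)(S)$. An element $g$ arises in this way exactly when $g\gamma_Rg^{-1}=\gamma_{R'}^{\pm1}$. For a translation $\tau=(u,\nu,\nu_2)$, the group law gives
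$$
\rev_\pm\gamma_R\rev_\pm^{-1}=\gamma_{(r,\mp i\rho)}^{-1},\qquad
\tau\gamma_R\tau^{-1}=(r+2i\nu\rho,\ \rho,\ 2\nu_2)\cdot\rev_+\rev_-.
$$
So elements of $T$ always descend, and $\tau$ descends exactly when $\nu_2=0$. Locally on $S$, the isometries between these circles are thus the composites of
\begin{equation}\label{eq:gens}
\rev_\pm\colon C_{(r,\rho)}\to C_{(r,\mp i\rho)},\qquad
\tau=(u,\nu,0)\colon C_{(r,\rho)}\to C_{(r+2i\nu\rho,\rho)}.
\end{equation}

\section{Classical vacua}

\subsection{Nearly constant loops}

Since $\rho^2=0$, the odd function $\theta_1-\rho t/r$ is $\gamma_R$-invariant. It defines a projection $C_R\to S\times\R^{0|1}$, with a section given by $t=\theta_2=0$.

\begin{defn}
The stack $\Phi_\epsilon(X)$ is generated by the pairs $(R,\phi)$ in which $\phi\colon C_R\to X$ factors through this projection. A morphism $(R,\phi)\to(R',\phi')$ is an isometry $g\colon C_R\to C_{R'}$ with $\phi'\circ g=\phi$. The stack of \emph{vacua} $\Phi_0(X)$ is the full substack generated by the pairs with $\rho=0$.
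\end{defn}

\subsection{The circumference as a target coordinate}

Consider the functions
$$
\xi_R=\frac{\theta_1-\rho t/r}{\sqrt r},\qquad \ell_R=r+2i\rho\theta_1=r+2i\sqrt r\,\rho\,\xi_R
$$
on $C_R$. The first is the projection, rescaled. The second is the circumference measured from the point $z=(t,\theta_1,\theta_2)$, that is, the even component of $z^{-1}\cdot\gamma_R(z)$. Put $Y=\R_{>0}\times X$.

\begin{lem}\label{lem:key}
The equation $(\ell_R,\phi)=\Psi\circ\xi_R$ defines a natural bijection between pairs $(R,\phi)$ as above and maps $\Psi\colon S\times\R^{0|1}\to Y$. The pairs with $\rho=0$ correspond to the maps whose first component is independent of the coordinate $\xi$ of $\R^{0|1}$. The isometries~\eqref{eq:gens} act by
$$
\rev_\pm\colon\Psi(\xi)\mapsto\Psi(\mp i\xi),\qquad
\tau\colon\Psi(\xi)\mapsto\Psi(\xi-\varepsilon),\quad\varepsilon=\frac{\nu-\rho u/r}{\sqrt r}.
$$
\end{lem}

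\begin{proof}
Every map $S\times\R^{0|1}\to\R_{>0}$ has the form $r+2i\sqrt r\,\rho\,\xi$ for a unique $(r,\rho)$. So the first component of $\Psi$ is equivalent to $R$, and the second is then equivalent to $\phi$. This proves the first two claims.

For $\rev_\pm$, substituting $R'=(r,\mp i\rho)$ gives $\xi_{R'}\circ\rev_\pm=\pm i\xi_R$ and $\ell_{R'}\circ\rev_\pm=\ell_R$. For $\tau$ we have $r'=r+2i\nu\rho$ and $\rho/r'=\rho/r$, so
\begin{align*}
\ell_{R'}\circ\tau&=r+2i\nu\rho+2i\rho(\theta_1+\nu)=\ell_R,\\
\xi_{R'}\circ\tau&=\frac{1-i\nu\rho/r}{\sqrt r}\left(\theta_1+\nu-\rho\,\frac{t+u+i\nu\theta_1}{r}\right)=\xi_R+\varepsilon.
\end{align*}
In each line the extra terms cancel because $\nu\rho+\rho\nu=0$. Thus every morphism $g$ satisfies $(\ell_{R'},\phi')\circ g=(\ell_R,\phi)$. In the two cases this reads $\Psi'(\pm i\xi)=\Psi(\xi)$ and $\Psi'(\xi+\varepsilon)=\Psi(\xi)$.
\end{proof}

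\section{$\rL$-theory with complex coefficients}

\subsection{Sections as closed forms}

Let $\chi$ be the character of $\R^{1|2}\rtimes T$ that is trivial on translations and has $\chi(\rev_\pm)=\mp i$. Since $\chi(\gamma_R)=1$, it is well defined on isometries of circles, and $\cL$ is the associated odd line bundle. Concretely, a section of $\cL^k$ over either stack assigns to each of its pairs $(R,\phi)$ a function $s(R,\phi)\in C^\infty(S)$, naturally in $S$, such that
$$
s(R',\phi')=\chi(g)^k s(R,\phi)\qquad\text{for every morphism } g\colon(R,\phi)\to(R',\phi').
$$
The tensor product of sections is the product of these functions.

\begin{prop}\label{prop:forms}
There is a natural multiplicative isomorphism
$$
\Gamma(\Phi_\epsilon(X);\cL^k)\cong\bigoplus_{j\in\Z}\Omega_{\mathrm{cl}}^{k+4j}(\R_{>0}\times X).
$$
Restriction to $\Phi_0(X)$ takes a form $\omega$ to its family of slices $\omega_r=\omega|_{\{r\}\times X}$, $r>0$.
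\end{prop}

\begin{proof}
Maps $\Psi\colon S\times\R^{0|1}\to Y$ are the $S$-points of the odd tangent bundle $\Pi TY$. Its functions are the differential forms on $Y$, evaluated by the rule $\Psi^*f=f(\Psi)+\xi\,df(\Psi)$ for $f\in C^\infty(Y)$. By Lemma~\ref{lem:key} and the Yoneda lemma, a natural function of pairs $(R,\phi)$ is therefore a form $\omega$ on $Y$.

Replacing $\Psi(\xi)$ by $\Psi(\mp i\xi)$ fixes $f$ and multiplies $df$ by $\mp i$. Hence equivariance under $\rev_\pm$ says that $\omega$ has degrees congruent to $k$ modulo $4$. Replacing $\Psi(\xi)$ by $\Psi(\xi-\varepsilon)$ sends $f$ to $f-\varepsilon\,df$ and fixes $df$, so it sends $\omega$ to $\omega-\varepsilon\,d\omega$. Every odd $\varepsilon$ occurs, by taking $u=0$ and $\nu=\sqrt r\,\varepsilon$. Hence invariance under translations says that $d\omega=0$.

Finally, the pairs with $\rho=0$ form the locus $dr=0$ in $\Pi TY$, and setting $dr=0$ in $\omega$ leaves its slices.
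\end{proof}

\subsection{Concordance classes}

A supersymmetric section is thus the family of slices $s=(\omega_r)$ of a closed form on $Y$. The slices are cohomologous to one another, and we define
\begin{equation}\label{eq:c}
c(s)=[\pi^{-\deg/2}\,\omega_r]\qquad\text{for any } r>0.
\end{equation}
Here $\pi^{-\deg/2}$ is the ring automorphism that multiplies $m$-forms by $\pi^{-m/2}$. It matters only for Theorem~\ref{thm2}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
The map $c$ is linear, multiplicative and natural. It is surjective because closed forms on $X$ pull back to $Y$. It takes equal values on concordant sections, by naturality and homotopy invariance.

Conversely, suppose that $c(s)=c(s')$, and choose closed forms $\omega,\omega'$ on $Y$ extending $s,s'$. The inclusion $\{1\}\times X\subset Y$ is a homotopy equivalence, so $\omega'-\omega=d\beta$ with $\beta$ of degrees congruent to $k-1$ modulo $4$. Let $y$ be the coordinate on $\R$. The closed form $\omega+d(y\beta)$ on $\R_{>0}\times(X\times\R)$ gives a concordance from $s$ to $s'$.
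\end{proof}

\begin{rmk}
The proof in~\cite{BE} considers only extensions that are independent of $\rho$. These are the closed forms with no $dr$ component, that is, those pulled back from $X$. There are in general other supersymmetric sections, such as the slices $r\,d\beta$ of $d(r\beta)$ for a non-closed form $\beta$ on $X$. The argument above covers all of them. It also proves the theorem for the smaller class, by taking $\beta$ to be pulled back from $X$.
\end{rmk}

\section{Perturbative quantization and the $\rL$-class}

\subsection{The kinetic operators}

Let $X$ be a Riemannian $n$-manifold, and fix a vacuum $(r,\phi)$ with $\phi=x+\theta_1\psi$. With $D_j=\partial_{\theta_j}-i\theta_j\partial_t$, the linearized action is
$$
\mathcal S_{\mathrm{lin}}(v)=\int_{C_R/S}\langle\nabla_{D_1}v,\nabla_{D_2}v\rangle,
$$
where $v$ is a section of $\phi^*TX$ orthogonal to the constant sections. For completeness we derive its component operators, which are those of~\cite[\S5.1]{BE}.

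Locally on $S$, pull back an orthonormal frame of $TX$ with connection form $A$. Evaluating forms at $(x,\psi)\in\Pi TX(S)$, we have $\nabla_{\partial_{\theta_1}}=\partial_{\theta_1}+A+\theta_1\,dA$. The orthogonal change of frame $1-\theta_1A$ turns this into $\partial_{\theta_1}+\theta_1\cR$, where $\cR$ is the value of $F=dA+A^2$ at $(x,\psi)$. The matrix $\cR$ is skew-symmetric and nilpotent. Since $\theta_1=\sqrt r\,\xi$, the map of Lemma~\ref{lem:key} is $\Psi=(r,\,x+\xi\sqrt r\,\psi)$, and so
\begin{equation}\label{eq:rR}
r\cR=F(\Psi).
\end{equation}

In the new frame write $v=a+\theta_1\eta_1+\theta_2\eta_2+\theta_1\theta_2G$. The components $a,\eta_1$ are $r$-periodic in $t$ with mean zero, and $\eta_2,G$ are antiperiodic. With the skew operator $K=\partial_t+i\cR$, we have
$$
\nabla_{D_1}v=\eta_1+\theta_2G-i\theta_1Ka-i\theta_1\theta_2K\eta_2,\qquad
\nabla_{D_2}v=\eta_2-\theta_1G-i\theta_2\dot a+i\theta_1\theta_2\dot\eta_1.
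$$
Taking the coefficient of $\theta_1\theta_2$ in their pairing and integrating by parts gives
$$
\mathcal S_{\mathrm{lin}}(v)=\int_0^r\Big(\langle a,\partial_tKa\rangle+i\langle\eta_1,\partial_t\eta_1\rangle+i\langle\eta_2,K\eta_2\rangle+\langle G,G\rangle\Big)\,dt.
$$
So $\Delta$ consists of $D_a=\partial_tK$, $D_{\eta_1}=\partial_t$, $D_{\eta_2}=K$, and the identity on $G$. By definition,
$$
\sdet_\zeta(\Delta)=\frac{\pf_\zeta(D_{\eta_1})\,\pf_\zeta(D_{\eta_2})}{\Det_\zeta(D_a)^{1/2}}.
$$

Each of these three operators acts on the Fourier mode $e^{i\lambda t}$, $\lambda\in\Lambda$, as $(i\lambda)^p(1+M/\lambda)$, with the following data.
$$
\begin{array}{c|ccc}
 & \Lambda & p & M\\ \hline
D_a & (2\pi/r)(\Z\setminus\{0\}) & 2 & \cR\\
D_{\eta_1} & (2\pi/r)(\Z\setminus\{0\}) & 1 & 0\\
D_{\eta_2} & (2\pi/r)(\Z+1/2) & 1 & \cR
\end{array}
$$
For such an operator $D$, the regularized determinant and Pfaffian are defined by
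$$
\zeta_D(s)=\sum_{\lambda\in\Lambda}|\lambda|^{-ps}\tr\,(1+M/\lambda)^{-s},\qquad
\Det_\zeta D=e^{-\zeta_D'(0)},\qquad \pf_\zeta D=e^{-\zeta_D'(0)/2},
$$
with $\zeta_D$ continued analytically from large $\operatorname{Re}s$. As in~\cite{BE}, the phase of $(i\lambda)^p$ is dropped so that determinants are positive. Write $D^0$ for the operator with $M=0$. Its $\zeta$-function is an entire function times the Riemann function $\zeta(ps)$, so it is regular at $0$.

\subsection{The $\rL$-class}

\begin{lem}\label{lem:det}
For each of the three operators,
$$
\frac{\Det_\zeta D}{\Det_\zeta D^0}=\prod_{\lambda\in\Lambda,\ \lambda>0}\det\left(1-M^2/\lambda^2\right).
$$
\end{lem}

\begin{proof}
Since $\tr M=0$, the binomial theorem gives
$$
\zeta_D(s)-\zeta_{D^0}(s)=\sum_{m\ge2}\binom{-s}{m}\tr(M^m)\sum_{\lambda\in\Lambda}|\lambda|^{-ps}\lambda^{-m}.
$$
The sum over $m$ is finite because $M$ is nilpotent. The sums over $\lambda$ converge absolutely and locally uniformly for $\operatorname{Re}(ps)>-1$. We may therefore differentiate at $s=0$ one mode at a time, obtaining
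$$
-\zeta_D'(0)+\zeta_{D^0}'(0)=\sum_{\lambda\in\Lambda}\tr\log(1+M/\lambda).
$$
Now exponentiate and pair $\lambda$ with $-\lambda$.
\end{proof}

The result is even in $M$, so it does not matter that $D_a$ appears in~\cite{BE} with the opposite sign of $\cR$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Euler's products
$$
\prod_{m\ge1}\left(1-\frac{w^2}{(2\pi m)^2}\right)=\frac{\sin(w/2)}{w/2},\qquad
\prod_{m\ge1}\left(1-\frac{w^2}{(2\pi(m-\frac12))^2}\right)=\cos(w/2)
$$
converge locally uniformly, hence in each Taylor coefficient. So we may substitute the nilpotent matrix $w=r\cR$, which is $F$ by~\eqref{eq:rR}. By Lemma~\ref{lem:det}, the first product computes the contribution of $D_a$ and the second that of $D_{\eta_2}$, while $D_{\eta_1}$ contributes $1$. Therefore
\begin{equation}\label{eq:Z}
Z_X=\frac{\Det^{1/2}\cos(F/2)}{\Det^{1/2}\big(\sin(F/2)/(F/2)\big)}=\Det^{1/2}\left(\frac{F/2}{\tan(F/2)}\right).
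\end{equation}
Applying $\pi^{-\deg/2}$ replaces $F$ by $F/\pi$ and gives the form~\eqref{eq:CW}. In particular, \eqref{eq:Z} is a closed form on $X$, independent of $r$, in degrees divisible by $4$. By Proposition~\ref{prop:forms}, applied to its pullback to $Y$, it is a supersymmetric function on $\Phi_0(X)$, and $c(Z_X)=\rL(X)$.

Now let $X$ be closed and oriented. The canonical volume form is integration of differential forms in the normalization~\eqref{eq:c}: it sends a family $(\omega_r)$ to the function $r\mapsto\pi^{-n/2}\int_X\omega_r$. For a supersymmetric section $s=(\omega_r)$ of $\cL^k$, we get
$$
\pi_!(s)(r)=\pi^{-n/2}\int_X\omega_r\wedge Z_X=\int_X c(s)\smile\rL(X).
$$
This is independent of $r$, and it vanishes unless $k\equiv n$ modulo $4$. By Proposition~\ref{prop:forms} for the point, it is a supersymmetric section of $\cL^{k-n}$, and its image under $c$ is the same constant. That constant is the value of~\eqref{eq:MSO} on $c(s)$. Taking $s=1$ gives the $\rL$-genus.
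\end{proof}

We close with two remarks on normalizations. Neither is used above.

\begin{rmk}\label{rmk:flat}
For periodic and antiperiodic modes respectively, $\zeta_{D^0}(s)$ equals
$$
2n\,(r/2\pi)^{ps}\zeta(ps)\qquad\text{and}\qquad 2n\,(r/2\pi)^{ps}(2^{ps}-1)\zeta(ps).
$$
From $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$, the determinants are $r^{np}$ and $2^{np}$. Hence
$$
\sdet_\zeta(\Delta)=(2/r)^{n/2}Z_X.
$$
In~\cite{BE} the curvature-free antiperiodic Pfaffian is given the value $r^{n/2}$ in place of $2^{n/2}$, which removes the prefactor and yields $Z_X$. For $n>0$ the unnormalized determinant is not supersymmetric, because its degree zero part depends on $r$. For the wrong-way map the prefactor only moves between the determinant and the volume form. Indeed, in the coordinates $(x,\psi)$ an $n$-form carries a factor $r^{n/2}$, so
$$
\pi_!(s)=(2\pi)^{-n/2}\int_{\Pi TX}s\cdot\sdet_\zeta(\Delta)\,dx\,d\psi .
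$$
\end{rmk}

\begin{rmk}
In~\cite{BE} the constant in~\eqref{eq:c} is $2\pi$, and the $\rL$-class is defined by the series $(x/2)/\tanh(x/2)$. Our proof gives that version on replacing $\pi$ by $2\pi$ in~\eqref{eq:c} and in the volume form. The change rescales the periodicity generator of $\rL\otimes\C$ and multiplies the genus by $2^{-n/2}$. We chose $\pi$ so that the total volume is exactly the signature.
\end{rmk}

\begin{thebibliography}{HKST11}

\bibitem[AG83]{AG} L.~Alvarez-Gaum\'e, \emph{Supersymmetry and the Atiyah--Singer index theorem}, Comm. Math. Phys. \textbf{90} (1983), 161--173.

\bibitem[Ati85]{Atiyah} M.~F. Atiyah, \emph{Circular symmetry and stationary-phase approximation}, Ast\'erisque \textbf{131} (1985), 43--59.

\bibitem[BE13]{BEWitten} D.~Berwick-Evans, \emph{Perturbative sigma models, elliptic cohomology and the Witten genus}, arXiv:1311.6836.

\bibitem[BE15]{BE} D.~Berwick-Evans, \emph{Perturbative $N=2$ supersymmetric quantum mechanics and L-theory with complex coefficients}, arXiv:1501.03201.

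\bibitem[BE20]{BEChern} D.~Berwick-Evans, \emph{Chern characters for supersymmetric field theories}, arXiv:2010.03663.

\bibitem[DM99]{DM} P.~Deligne and J.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, Quantum fields and strings: a course for mathematicians, vol.~1, Amer. Math. Soc., 1999.

\bibitem[HL17]{HL} F.~Hanisch and M.~Ludewig, \emph{The fermionic integral on loop space and the Pfaffian line bundle}, arXiv:1709.10028.

\bibitem[HKST11]{HKST} H.~Hohnhold, M.~Kreck, S.~Stolz and P.~Teichner, \emph{Differential forms and 0-dimensional supersymmetric field theories}, Quantum Topol. \textbf{2} (2011), 1--41.

\bibitem[MS74]{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Ann. of Math. Studies 76, Princeton Univ. Press, 1974.

\bibitem[M\"ul98]{Muller} W.~M\"uller, \emph{Relative zeta functions, relative determinants and scattering theory}, Comm. Math. Phys. \textbf{192} (1998), 309--347.

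\bibitem[Ran92]{Ranicki} A.~Ranicki, \emph{Algebraic L-theory and topological manifolds}, Cambridge Tracts in Math. 102, Cambridge Univ. Press, 1992.

\bibitem[Sto17]{Stoffel} A.~Stoffel, \emph{Dimensional reduction and the equivariant Chern character}, arXiv:1703.00314.

\bibitem[ST11]{ST} S.~Stolz and P.~Teichner, \emph{Supersymmetric field theories and generalized cohomology}, Proc. Sympos. Pure Math. 83, Amer. Math. Soc., 2011, 279--340.

\end{thebibliography}

\end{document}
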